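\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\mH}{\widetilde{H}}
\newcommand{\dg}{\mathrm{d}}
\newcommand{\prim}{\mathrm{prim}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\disc}{disc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Birational cubic fourfolds arising from\\ finite orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
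\maketitle

\begin{abstract}
How many smooth cubic fourfolds can be birational to a given irrational one? We show that the number can exceed $10^{25}$. The examples come from a general theorem. For a cubic fourfold of discriminant $18$ with no associated K3 surface, and under two conditions on its algebraic lattice, every change at the prime $3$ in the gluing of the algebraic and transcendental lattices is realized by a birational map. In particular, we find an eleven-dimensional locus whose very general member is irrational and has exactly $1{,}850{,}808{,}118{,}302$ Fourier--Mukai partners, all of them birational to it.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X\subseteq\bP^5$ be a smooth complex cubic fourfold and let
\[
\cA_X=\langle\mathcal O_X,\mathcal O_X(1),\mathcal O_X(2)\rangle^\perp\subseteq\Db(X)
\]
be its K3 category. Two cubics whose K3 categories are related by a Fourier--Mukai equivalence are called \emph{Fourier--Mukai partners}. Kuznetsov conjectured that $\cA_X$ detects the rationality of $X$, and Huybrechts conjectured that Fourier--Mukai partners are birational.

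Following the proof that a very general cubic fourfold is irrational \cite{KKPY}, the K3 category is now known to obstruct birational maps. A rational cubic has an associated K3 surface; see \cite{OAI,Gue} and \cite[Remark~4]{KM}. Birational cubics with no associated K3 surface are Fourier--Mukai partners \cite[Theorem~7]{KM}. In the other direction, Kuznetsov's conjecture is false \cite{OAI}, and Baji has announced counterexamples to Huybrechts' conjecture \cite[Remark~4]{KM}. The problem that remains is to decide \emph{which} partners are birational.

Fan and Lai \cite{FL} used the Veronese Cremona transformation to connect a very general member of the Hassett divisor $\cC_{20}$ to its one nontrivial partner. Brooke and Marquand \cite{BM} did the same for $\cC_{44}$. Other birational partners have been found inside $\cC_{12}$ by Brooke, Frei and Marquand \cite{BFM}, and inside $\cC_8$ by Jacovskis, Meinsma and Moschetti \cite{JMM}. In this paper we show that, inside $\cC_{18}$, the whole orthogonal group of the $3$-primary part of the discriminant form acts by birational partnerships.

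Let $\eta\in H^4(X,\bZ)$ be the square of the hyperplane class, $A(X)$ the lattice of Hodge classes in $H^4(X,\bZ)$, and $T(X)=A(X)^\perp$. The Hodge lattice $H^4(X,\bZ)$ is obtained by gluing $A(X)$ and $T(X)$ along their discriminant groups. For a prime $p$, we say that a cubic $X'$ is obtained from $X$ by \emph{regluing at $p$} if there is a Hodge isometry
\[
\varphi\colon H^4(X,\bZ[1/p])\xrightarrow{\ \sim\ }H^4(X',\bZ[1/p])
\]
with $\varphi(\eta)=\eta'$, $\varphi(A(X))=A(X')$ and $\varphi(T(X))=T(X')$. For instance, the involution of \cite{FL} changes the gluing by multiplication by $9$ on $\bZ/20\bZ$, so it is a regluing at $5$.

\begin{thm}\label{thm:reglue}
Let $X\in\cC_{18}$ be a smooth cubic fourfold with no associated K3 surface. Suppose that $\rk A(X)\geq4$ and that the discriminant group of $A(X)$ has no element of order $9$. Then every cubic fourfold obtained from $X$ by regluing at $3$ is birational to $X$.
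\end{thm}

The theorem makes no generality assumption on $X$. For suitable lattices it accounts for all partners, so that Huybrechts' conjecture holds. Below, $M(n)$ is the lattice $M$ with its form multiplied by $n$, root lattices are positive definite, and the summand $\langle3\rangle$ is generated by $\eta$.

\begin{thm}\label{thm:all}
Let $M=E_8$, respectively $M=E_8\oplus A_1$. The cubic fourfolds with $A(X)\cong\langle3\rangle\oplus M(3)$ depend on $12$, respectively $11$, moduli and are irrational. A very general one has exactly
\[
2\cdot3^{11}\cdot13\cdot41=188{,}838{,}702,
\]
respectively
\[
2\cdot3^{15}\cdot11^2\cdot13\cdot41=1{,}850{,}808{,}118{,}302,
\]
Fourier--Mukai partners, itself included. All of them are birational to it.
\end{thm}

By \cite[Theorem~7]{KM}, these are all the cubics with no associated K3 surface in the birational class in question. Lattices with fewer symmetries give larger classes.

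\begin{thm}\label{thm:many}
There is a ten-dimensional family of smooth cubic fourfolds whose very general member is irrational and is birational to more than $3\cdot10^{25}$ pairwise non-isomorphic smooth cubic fourfolds.
\end{thm}

The irrationality in these two theorems is a consequence of the results quoted above; the birational maps are what is new. Our method produces a bounded number of partners. We do not decide whether the number of cubics in an irrational birational class is bounded, and we do not obtain a general criterion for birationality.

The geometric input is the fibration in sextic del Pezzo surfaces of Addington, Hassett, Tschinkel and V\'arilly-Alvarado \cite{AHTV}. It attaches to a general $X\in\cC_{18}$ a K3 surface $S$ of degree two and a class $\alpha\in\Br(S)[3]$. The birational type of $X$ depends only on the double plane $S$ and on $\alpha$, whereas $X$ itself depends on a lift of $\alpha$ to $H^2(S,\mu_3)$. Changing the lift gives an abelian group of birational partnerships. Each cubic carries \emph{two} such twisted K3 surfaces, and the two abelian groups turn out to be opposite unipotent subgroups of an orthogonal group over $\bF_3$. The idea of comparing fibrations through their Brauer classes is not new: for quadric surface bundles it is used in \cite{JMM}, which is the closest earlier work, and in \cite{Singh}.

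Section~\ref{sect:18} describes the lattices and the twisted K3 surfaces attached to $\cC_{18}$. Section~\ref{sect:bir} constructs the birational maps, identifies the group that they generate, and counts the partners. All cubic fourfolds are smooth, and \emph{very general} means outside a countable union of proper closed subsets.

\section{Cubic fourfolds of discriminant eighteen}\label{sect:18}

Two results of this section are needed later. Proposition~\ref{prop:dP} says that a sextic del Pezzo surface with a point of odd degree is determined birationally by one Brauer class. Proposition~\ref{prop:good} reads that class off the Mukai lattice of a general member of $\cC_{18}$.

\subsection{The Mukai lattice and its frames}

For a lattice $L$ we write $\dg L=L^*/L$ and $\disc L=|\dg L|$. The Mukai lattice $\mH(\cA_X,\bZ)$ of \cite{AT} is isometric to
\[
\Lambda=U^{\oplus4}\oplus E_8(-1)^{\oplus2}
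\]
and carries a Hodge structure of K3 type. Its algebraic part $N(\cA_X)$ contains a distinguished copy $A_2(X)$ of $A_2$, whose orthogonal complement in $\mH(\cA_X,\bZ)$ is $H^4(X,\bZ)_\prim(-1)$. Its transcendental part is $T(\cA_X)=T(X)(-1)$. In particular $\dg N(\cA_X)\cong\dg A(X)$ as groups. We use the following facts.

\begin{itemize}
\item[(a)] $X\in\cC_d$ if and only if $A_2(X)$ lies in a primitive sublattice of $N(\cA_X)$ of rank $3$ and discriminant $d$. Moreover, $X$ has an associated K3 surface if and only if $N(\cA_X)$ contains $U$ \cite[Proposition~2.5 and Theorem~3.1]{AT}.
\item[(b)] Give $\Lambda$ a Hodge structure of K3 type with algebraic part $N$, and let $A\subseteq N$ be isometric to $A_2$. The pair $(\Lambda,A)$ is Hodge isometric to $(\mH(\cA_X,\bZ),A_2(X))$ for a cubic $X$ if and only if $A$ lies in no primitive sublattice of $N$ of rank $3$ and discriminant $2$ or $6$ \cite{Laza,Loo}. This cubic is unique up to isomorphism \cite{Voi}. We then call $A$ \emph{smooth} and denote the cubic by $X_A$.
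\item[(c)] Two cubics are Fourier--Mukai partners if and only if their Mukai lattices are Hodge isometric \cite{GZ}.
\end{itemize}

Smoothness depends only on the pair $(N,A)$. Thus if $A$ is smooth, so is $gA$ for every $g\in O(N)$, whether or not $g$ extends to a Hodge isometry of $\Lambda$.

A \emph{frame} is a triple $(e,f,h)$ that is a basis of a primitive sublattice $N_0\cong U(3)\oplus\langle2\rangle$ of $\Lambda$, with
\[
e^2=f^2=(e,h)=(f,h)=0,\qquad (e,f)=3,\qquad h^2=2.
\]
By \cite[Theorem~1.14.4]{Nik}, the group $O(\Lambda)$ is transitive on frames. The vectors
\begin{equation}\label{eq:basis}
\lambda_1=h+e,\qquad\lambda_2=h-f,\qquad \ell=2e-2f+3h
\end{equation}
form another basis of $N_0$, and they exhibit it as $A_2\oplus\langle-6\rangle$. If the frame consists of algebraic classes and $A=\langle\lambda_1,\lambda_2\rangle$ is smooth, we call the frame \emph{smooth} and put
\[
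X(e,f,h)=X_A\in\cC_{18}.
\]
Conversely, a labelling of discriminant $18$ is isometric to $\langle3\rangle\oplus\langle6\rangle$ and gives a primitive sublattice $A_2(X)\oplus\langle-6\rangle$ of $N(\cA_X)$. So every member of $\cC_{18}$ comes from a smooth frame. We also have
\begin{equation}\label{eq:sym}
X(e,f,h)=X(-f,-e,h)\cong X(f,e,h)=X(-e,-f,h).
\end{equation}
In the two equalities the sublattice $A$ does not change. The isomorphism comes from the reflection in $h$, which is a Hodge isometry of $\Lambda$.

Given a frame, set
\[
T_0=N_0^\perp,\qquad P=\{e,h\}^\perp/\bZ e .
\]
Since $N_0$ is primitive and $\Lambda$ is unimodular, the homomorphism $P\to\bZ/3\bZ$ given by $x\mapsto(x,f)$ is surjective. Its kernel is the isometric image of $T_0$. So $P$ is an even overlattice of $T_0$ of index $3$. There are exactly two such overlattices, corresponding to the two isotropic lines of $\dg U(3)$. They are interchanged by any isometry of $\Lambda$ that takes $(e,f,h)$ to $(-f,-e,h)$.

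\subsection{Birational sextic del Pezzo surfaces}

Let $\Sigma$ be a del Pezzo surface of degree $6$ over a field $F$ of characteristic zero. Its geometric Picard group contains two classes $t_1,t_2$ of square $1$ and anticanonical degree $3$, and three classes $c_1,c_2,c_3$ of square $0$ and degree $2$. They satisfy $t_ic_j=1$, and $c_ic_j=1$ for $i\neq j$. The Galois action on these two sets defines a quadratic \'etale algebra $K$ and a cubic \'etale algebra $L$. The obstructions to representing the classes by line bundles are elements
\[
\beta\in\Br(K)[3],\qquad \gamma\in\Br(L)[2].
\]
By Blunk's classification \cite{Blunk}, the pairs $(K,\beta)$ and $(L,\gamma)$ determine $\Sigma$ up to isomorphism. The class $\beta$ has trivial corestriction to $F$ and is split by $K\otimes_FL$. The surface has an $F$-point if and only if $\beta=\gamma=0$, and in that case it is $F$-rational. In particular, a point of odd degree forces $\gamma=0$.

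\begin{prop}\label{prop:dP}
Let $\Sigma$ and $\Sigma'$ be sextic del Pezzo surfaces over $F$ with $\gamma=0$ and $\gamma'=0$. Suppose that an $F$-isomorphism $K\cong K'$ takes $\beta$ to $\pm\beta'$. Then $\Sigma$ and $\Sigma'$ are birational over $F$.
\end{prop}

\begin{proof}
We use the classical link at a point of degree three; see \cite{Isk,KY}. Conjugation of $K$ takes $\beta$ to $-\beta$, so we may assume $(K,\beta)=(K',\beta')$. Then $\beta$ is split by $K\otimes L'$, so $\Sigma$ is rational over each factor of $L'$. Hence the $F$-points of the Weil restriction $R_{L'/F}(\Sigma_{L'})$ are Zariski dense. We can therefore choose a subscheme $\operatorname{Spec}L'\subseteq\Sigma$ whose blowup $Z$ is a smooth cubic surface.

Let $p_1,p_2,p_3$ be the exceptional classes, let $p$ be their sum, and let $D$ be the pullback of $-K_\Sigma$. The classes
\[
m_i=D-c_i-p\qquad(i=1,2,3)
\]
satisfy $m_i^2=K_Zm_i=-1$, and $m_im_j=0$ for $i\neq j$. They are the classes of a Galois-stable set of three disjoint lines. Contracting these lines gives a sextic del Pezzo surface $\Sigma''$ over $F$. The classes
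\[
t_i''=t_i+D-2p,\qquad c_j''=D-p-p_j
\]
are orthogonal to $m_1,m_2,m_3$. They have squares $1$ and $0$, and degrees $3$ and $2$, respectively. So they are the distinguished classes of $\Sigma''$.

The class $D-2p$ is represented by a line bundle over $F$, so $(K'',\beta'')\cong(K,\beta)$. The $c''_j$ are permuted like the $p_j$ and are represented by line bundles over their fields of definition, so $(L'',\gamma'')\cong(L',0)$. Hence $\Sigma''\cong\Sigma'$.
\end{proof}

\subsection{The twisted K3 surface of a general member}

We recall the construction of \cite{AHTV}. A general $X\in\cC_{18}$ contains a smooth elliptic ruled surface $R$ of degree $6$, and the quadrics through $R$ define a flat morphism
\[
\pi\colon Y=\mathrm{Bl}_RX\longrightarrow\bP^2
\]
whose fibers are sextic del Pezzo surfaces with at worst du Val singularities. The generic fiber is smooth and has $\gamma=0$. Its quadratic algebra is the function field of a K3 surface $S\to\bP^2$ branched along a smooth sextic. The class $\beta$ extends to a class $\alpha\in\Br(S)$, represented by an Azumaya algebra of degree $3$. As usual, we regard $\alpha$ as a homomorphism $T(S)\to\bQ/\bZ$ on the transcendental lattice.

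\begin{lemma}\label{lemma:T}
There is a Hodge isometry $T(\cA_X)\cong\ker\alpha$.
\end{lemma}

\begin{proof}
For an admissible subcategory $\mathcal B\subseteq\Db(Y)$, the group $K_0^{\mathrm{top}}(\mathcal B)$ carries an Euler pairing and a Hodge structure of weight zero. The Hodge structure is additive in semiorthogonal decompositions \cite{Perry}. Working modulo torsion, let $\mathsf T(\mathcal B)$ be the smallest primitive subgroup whose complexification contains all Hodge components of type other than $(0,0)$. This is additive as well. Since $p_g(R)=0$, Orlov's blowup formula gives $\mathsf T(\Db(Y))=\mathsf T(\cA_X)$.

On the other hand, $\Db(Y)$ has a semiorthogonal decomposition into $\Db(\bP^2)$, a twisted derived category of a triple cover of $\bP^2$, and $\Db(S,\pm\alpha)$ \cite{Kuz}. The last component already accounts for the one-dimensional Hodge components of types $(1,-1)$ and $(-1,1)$. So $\mathsf T(\Db(Y))=\mathsf T(\Db(S,\pm\alpha))$. Both identifications preserve the Euler pairing, which is the negative of the Mukai pairing. Finally, the topological K-group of $\Db(S,\pm\alpha)$ is the twisted Mukai lattice, and its transcendental part is $\ker\alpha$ \cite{HS,Hot}.
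\end{proof}

Fix a frame $(e,f,h)$. For a primitive sublattice $N_1\subseteq\Lambda$ containing $N_0$, let
\[
\cD(N_1)=\{\omega\in\bP(N_1^\perp\otimes\bC):\omega^2=0,\ (\omega,\bar\omega)>0\}.
\]
A point $\omega\in\cD(N_0)$ defines Hodge structures on $\Lambda$ and on $P$. Write $T_\omega\subseteq T_0\subseteq P$ for the transcendental lattice of $\Lambda$. We say that $\omega$ is \emph{good for the frame} if the following hold:
\begin{itemize}
\item the frame is smooth, and $X(e,f,h)$ has a fibration as above, with twisted K3 surface $(S,\alpha)$;
\item there is a Hodge isometry $P\cong H^2(S,\bZ)_\prim$ that takes $T_\omega$ to $\ker\alpha$.
\end{itemize}
Let $\Gamma\subseteq O(\Lambda)$ be the stabilizer of the frame. Goodness is $\Gamma$-invariant. The quotient $\Gamma\backslash\cD(N_0)$ is a quasi-projective variety of dimension $19$. It is irreducible, because the reflection in a vector of square $2$ in $T_0$ interchanges the two components of $\cD(N_0)$.

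\begin{prop}\label{prop:good}
The good points contain a nonempty Zariski open subset of $\Gamma\backslash\cD(N_0)$. Consequently there is a constant $c$, independent of the frame, with the following property. If $N_1\supseteq N_0$ is primitive of signature $(2,2)$ and $\disc N_1>c$, then the image of each component of $\cD(N_1)$ meets this open subset.
\end{prop}

\begin{proof}
Spread out the construction over a smooth irreducible variety $B$ dominating $\cC_{18}$. We obtain families of fibrations, of K3 surfaces $S_b$, and of Azumaya algebras of degree $3$ on the $S_b$. The algebras define a flat section $w_b\in H^2(S_b,\bZ/3\bZ)$ such that $\alpha_b(x)=(x,w_b)/3$ for $x\in T(S_b)$.

Let $T_b\subseteq\mH(\cA_{X_b},\bZ)$ be the orthogonal complement of the lattice $A_2(X_b)\oplus\langle-6\rangle$ given by the labelling. At a very general point $b$ we have $T_b=T(\cA_{X_b})$. By Lemma~\ref{lemma:T}, the surface $S_b$ then has Picard number one, and there is a Hodge isometry
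\begin{equation}\label{eq:flat}
T_b\xrightarrow{\ \sim\ }\{x\in H^2(S_b,\bZ)_\prim:(x,w_b)=0\}.
\end{equation}
The discriminants of $T_b$ and $H^2(S_b,\bZ)_\prim$ are $18$ and $2$, so the right side has index $3$. A Hodge class at a very general point stays Hodge under parallel transport. Hence a Hodge isometry \eqref{eq:flat} exists for \emph{every} $b\in B$. Passing to transcendental parts, we see that it takes $T(\cA_{X_b})$ to $\ker\alpha_b$.

Choose an isometry $\mH(\cA_{X_b},\bZ)\cong\Lambda$ that takes $A_2(X_b)$ to $\langle\lambda_1,\lambda_2\rangle$ and $T_b$ to $T_0$. Then \eqref{eq:flat} identifies $H^2(S_b,\bZ)_\prim$ with one of the two even overlattices of $T_0$ of index $3$. If necessary, compose with an isometry taking $(e,f,h)$ to $(-f,-e,h)$; this preserves $\langle\lambda_1,\lambda_2\rangle$. We may thus assume that the overlattice is $P$, and the resulting period point is good.

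For each $b$ there are only finitely many choices modulo $\Gamma$. We therefore get a period map from a finite \'etale cover of $B$ to $\Gamma\backslash\cD(N_0)$ whose image consists of good points. It is algebraic by Borel's theorem, and its image has dimension $19$ by the Torelli theorem. This proves the first assertion.

The complement of the open subset contains only finitely many irreducible divisors. Each component of $\cD(N_1)$ maps onto an irreducible divisor, and the algebraic lattice at a very general point of that divisor has discriminant $\disc N_1$. This gives $c$. The same constant works for all frames, since they form one $O(\Lambda)$-orbit.
\end{proof}

\section{Birational Fourier--Mukai partners}\label{sect:bir}

We first compare two frames that share an isotropic vector. We then alternate between the two isotropic vectors of a frame to prove Theorem~\ref{thm:reglue}, and finally count the resulting cubics.

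\subsection{Frames with a common isotropic vector}

\begin{thm}\label{thm:move}
Give $\Lambda$ a Hodge structure of K3 type whose algebraic part $N$ has rank at least $5$. If $(e,f,h)$ and $(e,f',h)$ are smooth frames, then $X(e,f,h)$ and $X(e,f',h)$ are birational.
\end{thm}

\begin{proof}
The period point $\omega$ need not be good for either frame. We place it on a family whose general point is good for both, and then specialize.

\medskip\noindent\textbf{Step 1: choosing the family.}
Let $N_0=\langle e,f,h\rangle$ and $J=N\cap N_0^\perp$. The lattice $J$ is negative definite of rank at least $2$. For $k\in J$, the Eichler transformation
\[
\tau_k(x)=x+(x,e)k-(x,k)e-\tfrac12k^2(x,e)e
\]
is a Hodge isometry of $\Lambda$ that fixes $e$ and $h$. So replacing $f'$ by $\tau_k(f')$ does not change the isomorphism class of the second cubic.

Let $k_0\in J\otimes\bQ$ be the orthogonal projection of $f'$. The projection of $\tau_k(f')$ is $k_0+3k$. As $\rk J\geq2$, these vectors span infinitely many different lines. Hence the primitive vector $x\in J$ on the line $\bQ(k_0+3k)$ can be given arbitrarily large $|x^2|$. Let $N_1$ be the saturation of $N_0\oplus\bZ x$. The quotient $N_1/(N_0\oplus\bZ x)$ embeds in $\dg N_0$, so
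\[
\disc N_1\geq|x^2|/18.
\]
After replacing $f'$, we may therefore assume that both frames lie in a primitive sublattice $N_1\subseteq N$ of signature $(2,2)$ with $\disc N_1>c$.

\medskip\noindent\textbf{Step 2: points that are good for both frames.}
Let $\omega_1\in\cD(N_1)$ be such a point, and let $(S,\alpha)$ and $(S',\alpha')$ be the two twisted K3 surfaces. Neither the Hodge lattice $P=\{e,h\}^\perp/\bZ e$ nor its sublattice $T_{\omega_1}$ depends on the second vector of the frame. So there is a Hodge isometry
\[
H^2(S,\bZ)_\prim\cong H^2(S',\bZ)_\prim
\]
that takes $\ker\alpha$ to $\ker\alpha'$. The discriminant groups have order two, so it extends to a Hodge isometry of the full cohomology lattices that preserves the ample classes of degree two. By the Torelli theorem for K3 surfaces, it is induced by an isomorphism of double planes. The classes $\alpha$ and $\alpha'$ are killed by $3$ and have the same kernel, so $\alpha'=\pm\alpha$. By Proposition~\ref{prop:dP}, the generic fibers of the two fibrations are birational over $\bC(\bP^2)$. Hence the two cubics at $\omega_1$ are birational.

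\medskip\noindent\textbf{Step 3: specialization.}
Let $\mathcal M$ be the quotient of the component of $\cD(N_1)$ containing $\omega$ by a torsion-free arithmetic subgroup of $O(\Lambda)$ that fixes $N_1$ pointwise. The period map of cubic fourfolds is an algebraic open immersion. So the locus $\mathcal M^\circ\subseteq\mathcal M$ where both frames are smooth is Zariski open, and the frames define two morphisms from $\mathcal M^\circ$ to the moduli space of cubic fourfolds. By Proposition~\ref{prop:good}, a dense Zariski open subset of $\mathcal M^\circ$ is good for both frames.

Choose an irreducible curve in $\mathcal M^\circ$ that passes through the image of $\omega$ and meets this open subset. After a finite base change and shrinking, we obtain two smooth families of cubics over a smooth connected curve. Their fibers at one point are the two cubics of the statement. By Step 2, their fibers at all but finitely many points are birational. The graphs of these birational maps lie in countably many components of a relative Hilbert scheme, so the generic fibers become birational after another finite base change. For smooth proper families over a smooth curve, birationality of the generic fibers implies birationality of all closed fibers \cite[Theorem~1]{KT}. This completes the proof.
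\end{proof}

\begin{rmk}
If $\rk N=4$ and $\disc N>c$, the proof applies with $N_1=N$. It follows that Theorem~\ref{thm:reglue} also holds when $\rk A(X)=3$, outside finitely many divisors of $\cC_{18}$.
\end{rmk}

\subsection{The action of the finite orthogonal group}

Let $X$ satisfy the hypotheses of Theorem~\ref{thm:reglue}. Identify $\mH(\cA_X,\bZ)$ with $\Lambda$, put $N=N(\cA_X)$ and $T=T(\cA_X)$, and choose a frame with $X=X(e,f,h)$. For $g\in O(N)$, the frame $(ge,gf,gh)$ is smooth, and we write
\[
X_g=X(ge,gf,gh)=X_{gA_2(X)}.
\]
By (c), each $X_g$ is a Fourier--Mukai partner of $X$. Let $V$ be the $3$-primary part of $\dg N$. We regard $O(V)$ as the subgroup of $O(\dg N)$ that acts trivially on the other primary parts.

\begin{prop}\label{prop:group}
There is a subgroup $W\subseteq O(N)$ whose image in $O(\dg N)$ is $O(V)$, and such that $X_g$ is birational to $X$ for every $g\in W$.
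\end{prop}

\begin{proof}
The ideal $(e,N)$ contains $3$. If it were $\bZ$, then $N$ would contain $U$, contrary to (a). So $(e,N)=3\bZ$, and likewise $(f,N)=3\bZ$. It follows that $\langle e,f\rangle\cong U(3)$ is an orthogonal direct summand of $N$. Put
\[
J_3=\{k\in N: k\perp e,f,h\ \text{ and }\ (k,N)\subseteq3\bZ\}.
\]
For $k\in J_3$ we have $k^2\in6\bZ$. Therefore the rational Eichler transformation
\begin{equation}\label{eq:t}
t_{e,k}(x)=x+\frac{(x,e)}3\,k-\frac{(x,k)}3\,e-\frac{k^2}6\cdot\frac{(x,e)}3\,e
\end{equation}
is an isometry of $N$, with inverse $t_{e,-k}$. It fixes $e$ and $h$. Define $t_{f,k}$ in the same way. Let $W$ be generated by all $t_{e,k}$ and $t_{f,k}$, together with the four isometries of $\langle e,f\rangle$ extended by the identity on its complement.

Let $g\in O(N)$ and let $s$ be one of these generators. We claim that $X_{gs}$ is birational to $X_g$. If $s$ is an isometry of $\langle e,f\rangle$, this follows from \eqref{eq:sym}. If $s=t_{e,k}$, apply Theorem~\ref{thm:move} to the frames $(ge,gf,gh)$ and $(ge,gsf,gh)$. If $s=t_{f,k}$, apply it to $(-gf,-ge,gh)$ and $(-gf,-gse,gh)$, and use \eqref{eq:sym}. By induction on word length, $X_g$ is birational to $X$ for all $g\in W$.

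Next we compute the image of $W$. Each generator $s$ satisfies $s(x)-x\in\frac13N$ for all $x\in N^*$. So $W$ acts trivially on the part of $\dg N$ of order prime to $3$. Since $\dg N$ has no element of order $9$, the group $V$ consists of the classes $\bar x$ of $x/3$, where $x\in N$ and $(x,N)\subseteq3\bZ$. It is an $\bF_3$-vector space with the nondegenerate form
\[
b(\bar x,\bar y)=(x,y)/3\bmod3 .
\]
The vectors $\bar e,\bar f$ form a hyperbolic pair. Let $V_0$ be their orthogonal complement. Each element of $V_0$ is $\bar x$ for some $x\perp e,f$. Then $k=(x,h)h-2x$ lies in $J_3$, and $\bar k=\bar x$. Thus $J_3\to V_0$ is surjective.

Formula \eqref{eq:t} now shows that the image $\overline W\subseteq O(V)$ contains all the Siegel transformations
\[
v\longmapsto v+b(v,u)\kappa-b(v,\kappa)u-\tfrac12b(\kappa,\kappa)b(v,u)u,\qquad\kappa\in V_0,
\]
based at $u=\bar e$ or at $u=\bar f$. If $V_0=0$, then $O(V)$ is already the image of $O(\langle e,f\rangle)$. So assume $V_0\neq0$.

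The group $\overline W$ is transitive on isotropic lines. Indeed, an isotropic vector $v$ with $b(v,\bar e)\neq0$ is taken to a multiple of $\bar f$ by a transformation based at $\bar e$. If $v\neq0$ and $b(v,\bar e)=0$, write $v=a\bar e+y$ with $y\in V_0$. The transformation based at $\bar f$ with parameter $\kappa$ changes the pairing of $v$ with $\bar e$ to
\[
-b(y,\kappa)-\tfrac a2b(\kappa,\kappa).
\]
If $a=0$, this is nonzero for some $\kappa$ because $y\neq0$. If $a\neq0$, it is nonzero for one of $\pm\kappa$ whenever $b(\kappa,\kappa)\neq0$. This reduces to the first case.

By conjugation, $\overline W$ contains every Siegel transformation of $V$. These generate the subgroup $\Omega(V)$ of index $4$ on which the determinant and the spinor norm are trivial \cite[Chapter~11]{Taylor}. Finally, $\overline W$ contains the reflections in $\bar e+\bar f$ and $\bar e-\bar f$. Their spinor norms differ, because $-1$ is not a square in $\bF_3$. Hence $\overline W=O(V)$.
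\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reglue}]
Let $X'$ be obtained from $X$ by regluing at $3$ through $\varphi$, and put $N'=N(\cA_{X'})$ and $T'=T(\cA_{X'})$. The lattices $H^4(X,\bZ)$ and $\mH(\cA_X,\bZ)$ are obtained from the primitive cohomology by gluing on $\bZ\eta$ and $A_2(X)$, respectively, along groups of order $3$. Choose an isometry $A_2(X)\to A_2(X')$ that matches the discriminant classes corresponding to $\eta/3$ and $\eta'/3$. Combined with the restriction of $\varphi$ to primitive cohomology, it gives a Hodge isometry of the Mukai lattices over $\bZ[1/3]$. Since $\varphi(A(X))=A(X')$ and $\varphi(T(X))=T(X')$, this restricts to integral isometries
\[
\varphi_N\colon N\to N',\qquad\varphi_T\colon T\to T'.
\]

Let $\theta\colon\dg N\to\dg T$ and $\theta'\colon\dg N'\to\dg T'$ be the gluing maps. The element
\[
\delta=\theta^{-1}\varphi_T^{-1}\theta'\varphi_N\in O(\dg N)
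\]
is the identity away from $3$, so it lies in $O(V)$. By Proposition~\ref{prop:group}, it is induced by some $g\in W$. Then $\varphi_Ng^{-1}\oplus\varphi_T$ respects the gluings, so it extends to an integral Hodge isometry $\Lambda\to\mH(\cA_{X'},\bZ)$. This isometry takes $gA_2(X)$ to $A_2(X')$. Thus $X'\cong X_g$ by (b), and $X_g$ is birational to $X$.
\end{proof}

\subsection{Counting the birational partners}

\begin{lemma}\label{lemma:count}
Let $M$ be an even positive definite lattice of rank $m$, with $3\leq m\leq10$, that contains a vector of square $2$ and has discriminant prime to $3$.
\begin{itemize}
\item[\textup{(1)}] Cubic fourfolds with $A(X)\cong\langle3\rangle\oplus M(3)$ exist and depend on $20-m$ moduli. They are irrational and satisfy the hypotheses of Theorem~\ref{thm:reglue}, with $\dim V=m+1$.
\item[\textup{(2)}] Let $X$ be very general among them, and let $H\subseteq O(\dg N)$ be the image of $O(A_2)\times O(M)$. Then $|H|=2|O(M)|$. For $g,g'\in O(N)$, we have $X_g\cong X_{g'}$ if and only if $g$ and $g'$ have the same image in $O(\dg N)/H$.
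\end{itemize}
\end{lemma}

\begin{proof}
Comparing discriminants shows that $A(X)\cong\langle3\rangle\oplus M(3)$ is equivalent to $N(\cA_X)\cong A_2(X)\oplus M(-3)$. The lattice $N=A_2\oplus M(-3)$ has signature $(2,m)$. Its discriminant group is generated by $m+1$ elements and has $3$-primary part $\bF_3^{m+1}$. Since $24-(m+2)>m+1$, the lattice $N$ embeds primitively in $\Lambda$ \cite[Corollary~1.12.3]{Nik}. The complement $T$ has signature $(2,20-m)$, so its period domain has dimension $20-m$. At a very general point, the algebraic lattice is $N$ and the only Hodge isometries of $T$ are $\pm1$.

Every sublattice of $N$ of rank $3$ that contains $A_2$ has discriminant divisible by $18$, so $A_2$ is smooth. A vector of square $2$ in $M$ shows that the cubic lies in $\cC_{18}$. The form on $N/3N$ has rank one, so $N$ does not contain $U$. Thus the cubic has no associated K3 surface, and it is irrational by the results of \cite{OAI,Gue} quoted in the introduction. This proves (1).

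By (b), we have $X_g\cong X_{g'}$ if and only if a Hodge isometry of $\Lambda$ takes $gA_2$ to $g'A_2$. The restrictions to $N$ of Hodge isometries of $\Lambda$ are exactly the isometries that act as $\pm1$ on $\dg N$. The stabilizer of $A_2$ in $O(N)$ is $O(A_2)\times O(M)$, and it contains $-1$. This gives the criterion. Finally, $O(A_2)$ acts on $\dg A_2$ through $\{\pm1\}$, and the finite group $O(M)$ acts faithfully on $M/3M$ by Minkowski's lemma. So $|H|=2|O(M)|$.
\end{proof}

We will use the orders
\begin{align*}
|O_{2n+1}(\bF_3)|&=2\cdot3^{n^2}\prod_{i=1}^n(3^{2i}-1),\\
|O^+_{2n}(\bF_3)|&=2\cdot3^{n(n-1)}(3^n-1)\prod_{i=1}^{n-1}(3^{2i}-1).
\end{align*}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The dimensions and the irrationality are given by Lemma~\ref{lemma:count}. We first show that every partner of $X$ is some $X_g$. By (b) and (c), it suffices to show that $O(N)$ is transitive on the sublattices $A\subseteq N$ isometric to $A_2$.

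Let $\lambda_1,\lambda_2$ be a standard basis of such an $A$. The form on $N/3N$ has rank one, so every vector whose square is divisible by $3$ lies in its radical. In particular $(\lambda_1-\lambda_2,N)\subseteq3\bZ$. So the orthogonal projection of $N$ to $A^*$ lands in $A$, and $N=A\oplus A^\perp$. The form on $A/3A$ already has rank one. Hence $A^\perp=M'(-3)$, where $M'$ is an even positive definite lattice with the same rank and discriminant as $M$.

If $M=E_8$, this gives $M'\cong E_8$. If $M=E_8\oplus A_1$, then $M'$ has the discriminant form of $A_1$ by Milgram's formula. It therefore glues with $E_7$ to an even unimodular lattice of rank $16$. That lattice is $E_8^{\oplus2}$, since the root system $D_{16}$ does not contain $E_7$. So $M'\cong E_8\oplus A_1$. In both cases $M'\cong M$, which proves transitivity.

The part of $\dg N$ of order prime to $3$ is trivial or $\bZ/2\bZ$, so $O(\dg N)=O(V)$. By Proposition~\ref{prop:group} and Lemma~\ref{lemma:count}, every $X_g$ is isomorphic to some $X_{g'}$ with $g'\in W$. So every partner is birational to $X$, and the number of partners is $|O(V)|/(2|O(M)|)$.

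Recall that $|O(E_8)|=2^{14}\cdot3^5\cdot5^2\cdot7$. For $M=E_8$ we have $\dim V=9$, and the number is
\[
\frac{2^{16}\cdot3^{16}\cdot5^2\cdot7\cdot13\cdot41}{2^{15}\cdot3^5\cdot5^2\cdot7}=2\cdot3^{11}\cdot13\cdot41 .
\]
For $M=E_8\oplus A_1$, formula \eqref{eq:basis} gives $N\cong\langle2\rangle\oplus(U\oplus E_8(-1))(3)$. So $V$ is the split quadratic space of dimension $10$, and the number is
\[
\frac{2^{17}\cdot3^{20}\cdot5^2\cdot7\cdot11^2\cdot13\cdot41}{2^{16}\cdot3^5\cdot5^2\cdot7}=2\cdot3^{15}\cdot11^2\cdot13\cdot41 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
The positive definite real $9\times9$ Gram matrices whose only integral automorphisms are $\pm1$ form a nonempty open cone. This cone contains integral matrices congruent to $2I$ modulo $6$ with arbitrarily large minimum. Such a matrix defines an even lattice $M_0$ of rank $9$ with discriminant prime to $3$, no vector of square $2$, and $O(M_0)=\{\pm1\}$.

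Take $M=A_1\oplus M_0$, so that $|O(M)|=4$. By Lemma~\ref{lemma:count}, the corresponding cubics depend on $10$ moduli and are irrational, and $\dim V=11$. For a very general one, Proposition~\ref{prop:group} and Lemma~\ref{lemma:count} give at least
\[
\frac{|O_{11}(\bF_3)|}8=\frac{3^{25}\cdot8\cdot80\cdot728\cdot6560\cdot59048}4>3\cdot10^{25}
\]
pairwise non-isomorphic cubics birational to it.
\end{proof}

\end{document}
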